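\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\En}{{\mathrm{En}}}
\newcommand{\hc}{{\hat{c}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}
\newtheorem{example}{Example}

\begin{document}

\title{The Minimum Distance of LCD Cyclic Codes from Generalised Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Ding and Li constructed LCD cyclic codes of length $q^m-1$ from the punctured generalised Reed-Muller codes, and asked whether the minimum distance $d$ equals the BCH bound $2h$. We show that the answer is negative. Outside the last few orders, $d=2h$ holds exactly when $h+1$ is the size of a field between $\gf(q)$ and $\gf(q^m)$. For $q=2$ and $q=3$ all cases of equality are determined. For every fixed $q$ we also determine when $d/h$ stays bounded. In particular, $d$ is at least a constant times $h\log h$ whenever $m$ is prime.
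\end{abstract}

\section{Introduction}\label{sec-intro}

In what follows, $q$ is a power of a prime $p$, $F=\gf(q^m)$, $n=q^m-1$, and $\alpha$ is a primitive element of $F$. We write $\omega(j)$ for the sum of the base-$q$ digits of an integer $j\geq 0$. A linear code is an \emph{LCD code} if it meets its dual only in the zero word. For cyclic codes of length prime to $q$, this is the same as being reversible \cite{Massey64,YM94}. Much of the present interest in such codes comes from their use against side-channel attacks \cite{CG}.

Li, Ding and Li \cite{LDL} studied three families of LCD cyclic codes. Their three main theorems give the dimensions and the BCH bounds, and they conjectured that the bounds are exact in most cases. We consider their family of length $q^m-1$. Let
\begin{equation}\label{eqn-range}
s=(q-1)m-\ell,\qquad 2\leq s\leq (q-1)m/2 .
\end{equation}
The code $\cR=\cR_{(q,m,\ell)}$ is the cyclic code of length $n$ over $\gf(q)$ whose zeros are the $\alpha^{\pm j}$ with $0\leq j<n$ and $\omega(j)<s$. It is the even-like part of the intersection of the punctured generalised Reed-Muller code of order $\ell$ with its reverse. Its minimum distance is denoted by $d$. Write
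$$
s=a(q-1)+b \ \mbox{ with } 1\leq b\leq q-1,\qquad h=(b+1)q^a-1,
$$
so that $h$ is the least integer with digit sum $s$. Theorem 21 of \cite{LDL} gives the dimension of $\cR$ and the bound $d\geq 2h$, and Open Problem 1 of \cite{LDL} asks whether $d=2h$. The range \eqref{eqn-range} contains every case of that theorem in which $\cR$ has a zero other than $1$.

The earlier results known to us all concern equality or upper bounds. For $q=2$ and $s=2$ one has $d=6$ \cite{LDLiu,HF}. Codewords supported on two cosets of a multiplicative subgroup were used by Li, Ding and Liu \cite{LDLiu} and by Hu and Feng \cite{HF}; for $q=2$ they give $d=2h$ when $s\mid m$. The binary codes also belong to a family of Ding, Li and Xia \cite{DLX}, for which Hu and Feng asked again whether the BCH bound is always attained. Recent exact results such as \cite{CCDL,Zheng} are about BCH codes, and $\cR$ is in general not one. We know of no earlier improvement of $d\geq 2h$.

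Our aim is to answer the question and to improve the bound by an unbounded factor. Theorem \ref{thm-equality} states that, for $s\geq\max\{3,2(q-1)\}$,
$$
d=2h \quad\Longleftrightarrow\quad b=q-1 \ \mbox{ and } \ (a+1)\mid m .
$$
Theorem \ref{thm-main} states that, in the whole range \eqref{eqn-range},
$$
\varepsilon_q\,\Delta\leq d/h\leq q^{\Delta+2},\qquad \Delta=\min\{a,\ e-a\},
$$
where $e$ is the least divisor of $m$ exceeding $a$ and $\varepsilon_q>0$ depends only on $q$. Thus, for fixed $q$, the BCH bound has the right order of magnitude exactly when $\Delta$ is bounded. This fails for almost all $\ell$.

The first theorem is proved with locator polynomials, in the tradition of \cite{ACS}. The second uses additive combinatorics, including the theorem of Gowers, Green, Manners and Tao \cite{GGMT}.

\section{The codes $\cR_{(q,m,\ell)}$ and auxiliary results}\label{sec-aux}

A \emph{word} is a function $c:F^*\to\gf(q)$, with $i$-th coordinate $c(\alpha^i)$. Its \emph{reverse} is $x\mapsto c(1/x)$. For an integer $j$, put
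$$
\hc(j)=\sum_{x\in F^*}c(x)x^j .
$$
We say that $c$ has \emph{strength} $t$ if $\hc(j)=0$ for all $j\geq0$ with $\omega(j)<t$. The degree of a function on $F$ means its degree as a polynomial in the coordinates with respect to a $\gf(q)$-basis. The following facts are standard.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item The code $\cR$ is nonzero, and $c\in\cR$ if and only if $c$ and its reverse have strength $s$.
\item A word $c$ has strength $t$ if and only if $\sum_x c(x)P(x)=0$ for all $P:F\to\gf(q)$ of degree less than $t$.
\item A nonzero word of strength $k(q-1)+1$ has weight at least $2q^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega(h)=s$ and $\omega(n-h)=(q-1)m-s\geq s$, the element $\alpha^h$ is not a zero of $\cR$. Reducing a positive integer modulo $n$ into $\{1,\ldots,n\}$ does not increase its digit sum. This gives 1). The functions $x^{q^i}$ span the same $F$-space as the coordinate functions, which gives 2). Part 3) is the BCH bound for the exponents $0,1,\ldots,2q^k-2$.
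\end{proof}

The first construction in the next lemma is the one in \cite{LDLiu,HF}.

\begin{lemma}\label{lem-upper}
If $e\mid m$ and $e>a$, then $d\leq 2(q^e-1)$. In all cases, $d\leq q^{2a+2}$.
\end{lemma}

\begin{proof}
As $d\leq n$, we may assume $e<m$ in the first claim and $m\geq 2a+2$ in the second.

Let $c$ be $1$ on $\gf(q^e)^*$, $-1$ on another coset of this group, and $0$ elsewhere. Then $\hc(j)=0$ unless $j$ is a nonzero multiple of $q^e-1$. In that case $\omega(|j|)\geq e(q-1)\geq s$. Hence $c\in\cR$.

Next let $V$ be the $\gf(q)$-span of $1,\alpha,\ldots,\alpha^a$, and let $\beta=\alpha^{a+1}$. Let $c(z)$ be the number, modulo $p$, of pairs $(x,y)\in(\beta+V)\times(V\setminus\{0\})$ with $x=zy$. Then
$$
\hc(j)=\sum_{x\in\beta+V}x^j\sum_{y\in V\setminus\{0\}}y^{-j}.
$$
A function of degree less than $(a+1)(q-1)$ sums to zero over each coset of $V$, so $c\in\cR$. Its weight is less than $q^{2a+2}$, and $c(\beta)=1$ because $V\cap\beta V=\{0\}$.
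\end{proof}

The \emph{additive energy} $\En(T)$ of $T\subseteq F$ is the number of solutions of $x_1+x_2=x_3+x_4$ in $T$. We quote two theorems, for nonempty $T$ and $L\geq2$. By the Balog-Szemer\'edi-Gowers theorem \cite[Section 2.5]{TV}, if $\En(T)\geq|T|^3/L$, then some $T'\subseteq T$ has $|T'|\geq L^{-O(1)}|T|$ and $|T'+T'|\leq L^{O(1)}|T'|$. By \cite[Theorem 1.1]{GGMT}, if $|T+T|\leq L|T|$, then $T$ is covered by $L^{O(p^3)}$ cosets of an additive subgroup of size at most $|T|$. Apply both, and take the subgroup generated by the coset containing the most points of $T'$. This gives the following.

\begin{lemma}\label{lem-pfr}
If $T\neq\emptyset$ and $\En(T)\geq|T|^3/L$ with $L\geq2$, then there is an additive subgroup $V$ of $F$ with $|V|\leq p|T|$ and $|T\cap V|\geq L^{-C}|T|$, where $C$ depends only on $p$.
\end{lemma}

\section{Characterisation of the codes meeting the BCH bound}\label{sec-equality}

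In the lemmas of this section, $s\geq\max\{3,2(q-1)\}$ and $c\in\cR$ is a word of weight $2h$ with support $S$. Put
$$
\sigma=\prod_{x\in S}(X-x)=\sum_{u=0}^{2h}\sigma_uX^{2h-u},\qquad f=\sum_{x\in S}\frac{c(x)}{X-x}.
$$
The expansions of $f$ at infinity and at zero are $\sum_{j\geq0}\hc(j)X^{-j-1}$ and $-\sum_{j\geq1}\hc(-j)X^{j-1}$. So the polynomial $f\sigma$ has degree at most $h-1$ and is divisible by $X^{h-1}$. Therefore, for some $\gamma\neq0$,
\begin{equation}\label{eqn-key}
f=\frac{\gamma X^{h-1}}{\sigma},\qquad
\Big(\sum_{u}\sigma_uX^{-u}\Big)\Big(\sum_{u\geq0}\hc(h+u)X^{-u}\Big)=\gamma .
\end{equation}
In particular, every $u>0$ with $\sigma_u\neq0$ is a sum of positive integers $u_i$ with $\hc(h+u_i)\neq0$. Reversing $c$ replaces $\sigma_u$ by $\sigma_{2h-u}/\sigma_{2h}$. We shall show that
\begin{equation}\label{eqn-tri}
\sigma=X^{2h}+\sigma_hX^h+\sigma_{2h}.
\end{equation}

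\subsection{The binary case}

Binary Reed-Muller words of such small weight were classified in \cite{KT}, but a direct computation suffices here.

\begin{lemma}\label{lem-binary}
If $q=2$, then \eqref{eqn-tri} holds.
\end{lemma}

\begin{proof}
Let $M=h+1=2^s\geq8$. Write $u>0$ as $iM-v$ with $0\leq v<M$, and call $u$ \emph{admissible} if $\omega(v)\leq\omega(i)$. Since $\omega(h+u)=s+\omega(i)-\omega(v)$, we have $\hc(h+u)=0$ unless $u$ is admissible. The admissible numbers below $3M/2$ are $M$ and the $M-2^k$ with $0\leq k<s$. Hence, if $\sigma_u\neq0$, then $u=M-2^k$ when $0<u<M$, and $\omega(2M-u)\leq2$ when $M<u<3M/2$.

Suppose that $\sigma_{M-2^k}\neq0$ with $k\geq2$. The last statement, applied to the reverse of $c$ and $u=M+2^k-2$, gives $s-k+1=\omega(M-2^k+2)\leq2$. So $k=s-1$. Using the reversal again, we find that $\sigma_u=0$ unless
$$
u\in\{0,\ M/2,\ M-2,\ M-1,\ M,\ 3M/2-2,\ 2M-2\}.
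$$
For $u=3M/2-2=2M-(M/2+2)$, which is not admissible, \eqref{eqn-key} now gives
$$
0=\hc(h+u)/\gamma=\sigma_u+2\sigma_{M/2}\sigma_{M-2}=\sigma_u .
$$
By reversal, $\sigma_{M/2}=0$ as well. Thus
$$
\sum_u\sigma_uX^{-u}=1+AX^{-M}+\sigma_{2h}X^{2}X^{-2M},\qquad A=\sigma_{M-2}X^2+\sigma_{M-1}X+\sigma_M .
$$
The inverse of this series is $\sum_iP_iX^{-iM}$, where $P_i$ is a polynomial of degree at most $2i$ and $P_4=A^4+\sigma_{2h}X^2A^2+\sigma_{2h}^2X^4$. As $M\geq8$, only $P_4$ contributes to the coefficient of $X^{6-4M}$, which is therefore $\sigma_{2h}\sigma_{M-2}^2$. But $4M-6$ is not admissible, so $\sigma_{M-2}=0$. By reversal, $\sigma_M=0$.
\end{proof}

\subsection{The nonbinary case}

Now let $q\geq3$. Then either $a\geq2$, or $a=1$ and $b=q-1$. Put $N=q^a$ and $Z=X^N$. Write an arbitrary integer as $u=iN-v$ with $0\leq v<N$, and define $\psi(u)=i-\omega(v)$. If $u'=i'N-v'$ is written in the same way, then
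\begin{equation}\label{eqn-carry}
\psi(u+u')=\psi(u)+\psi(u')+(q-1)\kappa,
\end{equation}
where $\kappa$ is the number of carries in the base-$q$ addition of $v$ and $v'$. If $j\geq0$ and $j+1=iN-v$, then $\omega(j)=\omega(i-1)+a(q-1)-\omega(v)$. Hence
\begin{equation}\label{eqn-psi}
\psi(j+1)\geq\omega(j)-a(q-1)+1,
\end{equation}
and $q-1$ may be added to the right side when $j+1>qN$.

\begin{lemma}\label{lem-shape}
We have $\psi(u)\geq0$ whenever $\sigma_u\neq0$. Moreover,
$$
X^2\sigma=B_0+B_1X+B_2X^2 \quad\mbox{with } B_0,B_1,B_2\in F[X^q].
$$
Unless $(q-1)/2\leq b\leq q-2$, the $B_i$ lie in $F[Z]$.
\end{lemma}

\begin{proof}
Let $u>0$ and $\hc(h+u)\neq0$. Since $\psi(h+1+u)=b+1+\psi(u)$, \eqref{eqn-psi} gives $\psi(u)\geq0$, and $\psi(u)\geq q-1$ if $b=q-1$. By \eqref{eqn-key} and \eqref{eqn-carry}, the same bounds hold for every $u>0$ with $\sigma_u\neq0$.

Let $\sigma_u\neq0$ with $0<u<2h$, and put $u'=2h-u$. By reversal, the bounds hold for $u'$ too. As $\psi(2h)=2b$, \eqref{eqn-carry} shows that $\kappa=0$ unless $(q-1)/2\leq b\leq q-2$. In the latter case $\kappa\leq1$ and $a\geq2$.

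Now $v+v'\in\{2,N+2\}$. If $\kappa=0$, then $v\leq2$. If $a\geq2$ and the last digit of $v$ exceeded $2$, there would be carries in both of the two lowest positions. So the last digit of $v$ is always at most $2$. Finally, $\sigma_u$ occurs in $X^2\sigma$ with an exponent congruent to $v$ modulo $N$.
\end{proof}

Here $B_0$ is monic of degree $2h+2$ in $X$, $B_2$ has smaller degree, and $B_2(0)=\sigma_{2h}\neq0$. Reversing $c$ replaces $B_2$ by
\begin{equation}\label{eqn-rev}
X^{2h+2}B_0(1/X)/\sigma_{2h},
\end{equation}
where $B_0$ is read as a polynomial in $X$.

In the next three lemmas, constants lie in the algebraic closure of $F$. We extend the degree from rational to algebraic functions by fixing a place above infinity, and $O(g)$ denotes a function of degree at most $\deg g$.

\begin{lemma}\label{lem-Phi}
Let $Q\in\{q,N\}$, $W=X^Q$ and $H=(h+1)/Q$, and suppose that $B_0,B_1,B_2\in F[W]$. Then there are a constant $\lambda\neq0$ and an algebraic function $y$ with
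\begin{equation}\label{eqn-y}
y^2+y=\frac{B_0B_2}{\lambda^2W^{2H}},\qquad 2y+1=-\frac{B_1}{\lambda W^H}
\end{equation}
such that, for $\epsilon=\lambda W^H/B_2$, the function
$$
\Phi=\epsilon\,(y-y^Q)+W\epsilon^{1-Q}
$$
lies in $F(W)$, and every positive exponent in its expansion at $W=\infty$ is one of $1,q,\ldots,q^a$. If $D=\deg_WB_2>0$, then $\deg_W y=D/2$ and $\deg_W\Phi=H+(Q-2)D/2$.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be the roots of the quadratic $B_0+B_1z+B_2z^2$ over $F(W)$. At $x\in S$ its discriminant takes the value $(x^2\sigma'(x))^2\neq0$. So $z_1\neq z_2$, and $\mathbb{K}=F(W,z_1,z_2)$ is separable over $F(W)$. Consequently $1,X,\ldots,X^{Q-1}$ are linearly independent over $\mathbb{K}$. By \eqref{eqn-key},
$$
f=r\Big(\frac1{X-z_1}-\frac1{X-z_2}\Big),\qquad r=\frac{\gamma W^H}{B_2(z_1-z_2)}\in\mathbb{K}.
$$
Insert $1/(X-z)=\sum_{k=0}^{Q-1}z^kX^{Q-1-k}/(W-z^Q)$ here and in the definition of $f$. Comparing coefficients gives, for $k=0,1$,
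$$
G_k:=\sum_{x\in S}\frac{c(x)x^k}{W-x^Q}=r\Big(\frac{z_1^k}{W-z_1^Q}-\frac{z_2^k}{W-z_2^Q}\Big).
$$
Since $c(x)^Q=c(x)$, we also have $G_0=f^Q$. Hence $r^Q=r$, and $r$ is a constant. Put $\lambda=\gamma/r$, so that $\epsilon=z_1-z_2$, and put $y=z_2/\epsilon$. Then \eqref{eqn-y} holds, and
$$
\frac{G_1}{G_0}=\frac{\epsilon W+z_2z_1^Q-z_1z_2^Q}{\epsilon^Q}=\Phi .
$$
On the other hand,
$$
G_1=\sum_{j\geq0}\hc(1+Qj)W^{-j-1},\qquad \frac1{G_0}=\gamma^{-Q}W^{(b+1)N}\sum_u\sigma_u^QW^{-u}.
$$
A nonzero term of $G_1$ has $\omega(j)\geq s-1$, so $\psi(j+1)\geq b$ by \eqref{eqn-psi}. By Lemma \ref{lem-shape} and \eqref{eqn-carry}, every exponent $k$ of $\Phi$ satisfies $\psi(-k)\geq-1$. For $k>0$, this means that $k\in\{1,q,\ldots,q^a\}$.

If $D>0$, then $\deg_Wy=D/2$ by \eqref{eqn-y}, and $\epsilon(y-y^Q)$ has degree $H+(Q-2)D/2$. This exceeds the degree of $W\epsilon^{1-Q}$ by $Q(2H-D)/2-1$, which is positive.
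\end{proof}

Note that \eqref{eqn-y} implies
\begin{equation}\label{eqn-disc}
B_1^2=4B_0B_2+\lambda^2Z^{2b+2}.
\end{equation}

\begin{lemma}\label{lem-Z}
In all cases, $B_0,B_1,B_2\in F[Z]$.
\end{lemma}

\begin{proof}
It suffices to treat $B_2$. Indeed, $B_0\in F[Z]$ then follows by reversal and \eqref{eqn-rev}. By \eqref{eqn-disc}, $B_1=\lambda Z^{b+1}$ for even $q$. For odd $q$, $B_1$ is both separable and purely inseparable over $F(Z)$.

By Lemma \ref{lem-shape}, we may assume that $1\leq q-1-b\leq(q-1)/2$. Apply Lemma \ref{lem-Phi} with $Q=q$, and assume $D>0$. With $N_1=N/q$, we have $Z=W^{N_1}$ and $H=(b+1)N_1$. The degree of $\Phi$ exceeds $N_1$, so it equals $N$. That is,
$$
(q-2)D=2(q-1-b)N_1 .
$$
For odd $q$, this shows that $q-2$ divides $q-1-b$. Then $q=3$, $b=1$ and $D=2N_1$. For even $q$, the odd number $q/2-1$ divides $q-1-b$. Then $b=q/2$ and $D=N_1$. In both cases $D\leq H$, so $W\epsilon^{1-q}=O(Z)$. Also $\Phi$ is a constant multiple of $Z^q$ plus $O(Z)$. Hence, for a constant $\beta\neq0$,
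\begin{equation}\label{eqn-AS}
y^q-y=\beta Z^{q-1-b}B_2+O(Z^{-b}B_2).
\end{equation}

\subsubsection*{Case 1: $q$ even}
The error term in \eqref{eqn-AS} has negative degree. The left side is $Y+Y^2+Y^4+\cdots+Y^{q/2}$, where $Y=y^2+y$ is a Laurent polynomial in $W$ of degree $N_1$. So the least positive exponent on the left is that of $Y$, and is at most $N_1$. On the right it is $(q/2-1)N_1$. Hence $q=4$, and the only term of $Y$ with positive exponent is $\tau Z$ for some constant $\tau$. Then $\beta ZB_2=\tau Z+\tau^2Z^2$.

\subsubsection*{Case 2: $q=3$}
The terms of $B_1X$ are $\sigma_uX^{4N-u}$ with $u=iN-v$, $v\equiv1\pmod3$ and $\omega(v)\leq i$. Thus $u=N-1$ or $u\geq2N-N/3-1$. By \eqref{eqn-y},
$$
y+2=B_1/(\lambda Z^2)=\tau Z+O(Z^{1/3})
$$
for a constant $\tau$. So $y^3-y=\tau^3Z^3+O(Z)$, and \eqref{eqn-AS} shows that $\beta B_2-\tau^3Z^2$ is constant.
\end{proof}

\begin{lemma}\label{lem-nonbinary}
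If $q\geq3$, then \eqref{eqn-tri} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-Z}, we may apply Lemma \ref{lem-Phi} with $Q=N$, $W=Z$ and $H=b+1$. Suppose that $D>0$. The degree $b+1+(N-2)D/2$ of $\Phi$ exceeds $N/2$, so it equals $N$. Hence either $D=1$ and $N=2b$, or $D=2$ and $b=1$. The first is impossible, because $N>2b$ if $a\geq2$, while $N=q<2b$ if $a=1$.

So $D=2$ and $b=1$, whence $a\geq2$ and $N\geq9$. Now $\epsilon=\epsilon_0+\epsilon_1Z^{-1}+\epsilon_2Z^{-2}+\cdots$, with $(\epsilon_1,\epsilon_2)\neq(0,0)$ since $B_2(0)\neq0$. By \eqref{eqn-y}, $y^2=\tau^2Z^2+O(Z)$ with $\tau\neq0$. Thus $y=\tau Z+O(Z^{1/2})$ for a suitable sign of $\tau$, and
$$
\Phi=-\tau^NZ^N\epsilon+O(Z^{N/2}).
$$
So $N-1$ or $N-2$ is an exponent of $\Phi$. Neither is a power of $q$, a contradiction.

Therefore $B_2$ is constant. By reversal and \eqref{eqn-rev}, $B_0=Z^{2b+2}$. By \eqref{eqn-disc}, $B_1$ is a constant multiple of $Z^{b+1}$.
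\end{proof}

\subsection{The cases of equality}

We can now prove the first main result.

\begin{theorem}\label{thm-equality}
Let $\max\{3,2(q-1)\}\leq s\leq(q-1)m/2$. Then $\cR_{(q,m,\ell)}$ has minimum distance $2h$ if and only if $b=q-1$ and $a+1$ divides $m$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lem-upper} with $e=a+1$ and the BCH bound.

Conversely, let $c\in\cR$ have weight $2h$. By Lemmas \ref{lem-binary} and \ref{lem-nonbinary}, $\sigma=(X^h-\rho_1)(X^h-\rho_2)$. As $\sigma$ has $2h$ distinct roots in $F^*$, we have $\rho_1\neq\rho_2$ and $h\mid n$. If $b=q-1$, then $h=q^{a+1}-1$, so $a+1$ divides $m$.

It remains to exclude $b\leq q-2$, in which case $a\geq2$. By \eqref{eqn-key},
$$
\hc(kh)=\gamma\,\frac{\rho_1^k-\rho_2^k}{\rho_1-\rho_2}\qquad(k\geq1),
$$
and this cannot vanish for two coprime values of $k$. For $k\leq q^2$ we have
$$
\omega(kh)=\omega(k(b+1)-1)+a(q-1)-\omega(k-1).
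$$
So it is enough to find two coprime $k\leq q^2$ with
\begin{equation}\label{eqn-k}
\omega(k(b+1)-1)<b+\omega(k-1).
\end{equation}

Suppose that $b+1$ does not divide $q$. Then $t(b+1)=q+1+w$ for some $t\leq q$ and $0\leq w\leq b-1$. Take $k=q-1$ and $k=1+t(q-1)$. The numbers $k(b+1)-1$ are $bq+(q-b-2)$ and $q^2+wq+(b-1-w)$. So \eqref{eqn-k} reads $q-2<b+q-2$ and $b<b+q-1$.

Suppose that $q=w(b+1)$, where $w\geq2$. Take $k=1+w$ and $k=1+w+wq$, which are coprime since $w$ is a power of $p$. The numbers $k(b+1)-1$ are $q+b$ and $q^2+q+b$. So \eqref{eqn-k} reads $b+1<b+w$ and $b+2<b+2w$.
\end{proof}

\begin{corollary}\label{cor-23}
Let $s$ satisfy \eqref{eqn-range}.
\begin{itemize}
\item For $q=2$, we have $d=2h$ if and only if $s=2$ or $s\mid m$.
\item For $q=3$, we have $d=2h$ if and only if $s=3$, or $s$ is even and $(s/2)\mid m$.
\end{itemize}
\end{corollary}

\begin{proof}
The case $q=s=2$ is \cite[Theorem 3.1]{HF}, and the case $q=3$, $s=2$ follows from Lemma \ref{lem-upper} with $e=1$. By Theorem \ref{thm-equality}, only $q=s=3$ is left. Here $h=5$ and $|F|\geq27$.

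Fix $x_2,x_3\in F^*$ with $x_2\neq\pm x_3$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of $x_1,x_2,x_3$. Then
$$
g=e_1e_2(e_1e_2-e_3)=e_1e_2(x_1+x_2)(x_1+x_3)(x_2+x_3)
$$
is a quartic in $x_1$ with four distinct roots. By the Weil bound, it is a nonzero square for at least $(|F|-4-3\sqrt{|F|})/2>3$ values of $x_1$. Choose one outside $\{0,x_2,x_3\}$. The polynomial $X^2+e_1X+e_1e_3/e_2$ has discriminant $g/e_2^2$, and hence has roots $x_4,x_5\in F^*$. By construction, $\sum_{i=1}^5x_i=\sum_{i=1}^5x_i^{-1}=0$.

Let $c=\sum_{i=1}^5(\mathbf{1}_{x_i}-\mathbf{1}_{-x_i})$. Then $\hc(j)=0$ for even $j$ and for $j=\pm3^i$, so $c\in\cR$. Its weight is at most $10$. It is nonzero, because $x_1,x_2,x_3$ are distinct up to sign and so one of them differs from $\pm x_4$ and $\pm x_5$.
\end{proof}

\begin{example}
The code $\cR_{(2,6,3)}$ has $d=2h=14$, as computed in {\rm\cite{LDL}}. The $[127,70]$ code $\cR_{(2,7,4)}$ also has $2h=14$, but $d\geq16$, since $3\nmid7$ and all its weights are even. This answers {\rm\cite[Open Problem 1]{LDL}}, and Problems (1) and (2) at the end of {\rm\cite{HF}}, in the negative.
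\end{example}

\section{Additive subgroups and inversion}\label{sec-inversion}

A \emph{dilated subfield} is a set $\theta E$, where $\theta\in F^*$ and $E$ is a subfield of $F$. Additive subgroups that are exactly or very nearly inverse to each other were studied by Mattarei \cite{Mat07,Mat13}. We need a version with polynomial losses. It is a statement of sum-product type; see \cite{Bourgain} for prime fields and \cite{MP} for related results in arbitrary finite fields. We include a proof because the size of the subfield matters. Step 3 is the usual argument of Bourgain, Katz and Tao \cite{BKT}, \cite[Section 2.8]{TV}.

\begin{lemma}\label{lem-inversion}
Let $L\geq2$ and $\emptyset\neq T\subseteq F^*$. Suppose that $T\subseteq V$ and $T^{-1}\subseteq V'$ for additive subgroups $V,V'$ of size at most $L|T|$. Then there is a dilated subfield $U$ with
$$
|U|\leq L^C|T|,\qquad |T\cap U|\geq L^{-C}|T|,
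$$
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Put $M=|V|$, and write $A\lesssim B$ for $A\leq L^{O(1)}B$. If $M\lesssim1$, take $U=\theta\,\gf(p)$ with $\theta\in T$. So we may assume that $M$ exceeds any required fixed power of $L$.

Distinct $x,w\in T$ determine $\beta$ by $1/\beta=1/w-1/x\in V'$, that is,
\begin{equation}\label{eqn-hyp}
(x+\beta)(\beta-w)=\beta^2 .
\end{equation}
At most $|V'|$ values of $\beta$ arise, each from at most $|T|$ pairs. So there is a set $B\subseteq F^*$ with $|B|\gtrsim M$ such that \eqref{eqn-hyp} has $\gtrsim M$ solutions in $V^2$ for every $\beta\in B$.

\subsubsection*{Step 1: $B$ meets few cosets of $V$}
Let $B'\subseteq B$ contain one element from each coset that meets $B$. For $\beta\in B'$ and $v\in V\setminus\{0\}$, let $r(\beta,v)$ count the pairs of solutions $(x,w),(x',w')\in V^2$ of \eqref{eqn-hyp} with $w'-w=v$. Such a pair satisfies
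$$
(x+\beta-t)(x'+\beta+t)=-t^2,\qquad t=\beta^2/v .
$$
Hence each of the $M^2$ hyperbolas
$$
(x+\xi)(x'+\xi')=-t^2,\qquad \xi\in\beta-t+V,\quad \xi'\in\beta+t+V,
$$
has at least $r(\beta,v)$ points in $V^2$. A given hyperbola arises from at most two pairs $(\beta,v)$: it determines $t$ up to sign, and $\xi+t$ then determines $\beta\in B'$. Two distinct hyperbolas of this form share at most two points. Therefore
$$
M^2\sum_{\beta\in B'}\sum_v\binom{r(\beta,v)}3\leq2\binom{M^2}3 .
$$
For each $\beta$ we have $\sum_vr(\beta,v)\gtrsim M^2$, so the inner sum is $\gtrsim M^4$ by convexity. Thus $|B'|\lesssim1$.

\subsubsection*{Step 2: many elements nearly preserve $V$}
By Step 1, some coset $A$ of $V$ has $|A\cap B|\gtrsim M$. For $\beta\in A\cap B$, \eqref{eqn-hyp} shows that
$$
Y_\beta=\{\xi\in A\setminus\{0\}:\ \beta^2/\xi\in A\}
$$
has $\gtrsim M$ elements. By the Cauchy-Schwarz inequality, there is $\beta_1$ such that $|Y_\beta\cap Y_{\beta_1}|\gtrsim M$ for $\gtrsim M$ values of $\beta$. For each of them, $\zeta=(\beta/\beta_1)^2$ satisfies $|V\cap\zeta V|=|A\cap\zeta A|\gtrsim M$.

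\subsubsection*{Step 3: a subfield}
Put $\|\zeta\|=|V+\zeta V|/M$. Then $\|\zeta\pm\zeta'\|$ and $\|\zeta\zeta'\|$ are at most $\|\zeta\|\,\|\zeta'\|$, and $\|\zeta^{-1}\|=\|\zeta\|=M/|V\cap\zeta V|$ for $\zeta\neq0$. By Step 2, there is $\Lambda\lesssim1$ such that the sets $\Omega_k=\{\zeta\in F:\|\zeta\|\leq\Lambda^k\}$ satisfy $|\Omega_1|\geq M/\Lambda$. A nonzero element of $\Omega_k$ is a ratio of two nonzero elements of $V$ in at least $M/\Lambda^k-1$ ways. So $|\Omega_k|\leq3\Lambda^kM$ for $k\leq10$.

Let $\zeta\in\Omega_8$. Then $\Omega_1+\zeta\Omega_1\subseteq\Omega_{10}$ has fewer than $|\Omega_1|^2$ elements. Hence $\zeta=(\zeta_1-\zeta_2)/(\zeta_3-\zeta_4)$ with all $\zeta_i\in\Omega_1$, and $\zeta\in\Omega_4$. It follows that $E=\Omega_4$ is a field, with $M\lesssim|E|\lesssim M$.

\subsubsection*{Step 4: locating $T$}
We have
$$
\sum_{\theta\in V\setminus\{0\}}|V\cap\theta E^*|=\sum_{\zeta\in E^*}(|V\cap\zeta^{-1}V|-1)\gtrsim M^2 .
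$$
So, for some $\theta$, the group $V$ is covered by $\lesssim1$ cosets of $\theta E$. One of them, say $\theta(\xi+E)$, contains a subset $T'$ of $T$ with $|T'|\gtrsim M$.

Suppose that $\xi\notin E$. For $u\neq0$, the equation $1/(\xi+t')-1/(\xi+t)=u$ defines a M\"obius map $t\mapsto t'$ whose only fixed point is $-\xi$. If the equation had three solutions in $E^2$, the map would be defined over $E$, and its unique fixed point would lie in $E$. So each nonzero element of $V'$ is a difference of two elements of $T'^{-1}$ in at most two ways. Then $|T'|(|T'|-1)\leq2|V'|$, which is false for large $M$. Hence $\xi\in E$, and $U=\theta E$ has the required properties.
\end{proof}

\section{A lower bound beyond the BCH bound}\label{sec-lower}

In the two lemmas below, $a\geq1$ and $c\in\cR$ is a nonzero word with support $S$ of size $Kq^a$. The BCH bound gives $K\geq2$. We first intersect $S$ with a random affine subspace. Random subspaces were used in a related way, to count Reed-Muller codewords, in \cite{KLP}.

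For $T\subseteq S$ and $k\geq2$, let $n_k(T)$ be the maximum, over $\mu_1,\ldots,\mu_k\in\gf(q)^*$, of the number of $(x_1,\ldots,x_k)\in S^k$ with $\sum_i\mu_ix_i\in T$.

\begin{lemma}\label{lem-isolate}
Every $T\subseteq S$ satisfies
$$
|T|\leq\sum_{k\geq2}\frac{q^{(2-a)(k-1)}}{k!}\,n_k(T).
$$
\end{lemma}

\begin{proof}
Fix $x_0\in T$. Choose $\gf(q)$-linear forms $\lambda_1,\ldots,\lambda_{a-1}$ on $F$ independently and uniformly at random. Let $S'$ be the set of $x\in S\setminus\{x_0\}$ with $\lambda_i(x-x_0)=0$ for all $i$.

The point $x_0$ lies in the affine span of $S'$. Otherwise some affine function $A$ vanishes on $S'$ and not at $x_0$. Then $A(x)\prod_i(1-\lambda_i(x-x_0)^{q-1})$ has degree less than $s$ and is nonzero at exactly one point of $S$, contrary to Lemma \ref{lem-basic}.

So $S'$ contains affinely independent points $x_1,\ldots,x_k$, with $k\geq2$, such that $x_0=\sum_i\mu_ix_i$ with $\mu_i\in\gf(q)^*$ and $\sum_i\mu_i=1$. The $x_i-x_0$ span a space of dimension $k-1$. Hence a given set of this kind lies in $S'$ with probability $q^{-(a-1)(k-1)}$, and these probabilities add up to at least $1$. Now sum over $x_0\in T$, noting that each set has $k!$ orderings and that there are at most $q^{k-1}$ choices of $(\mu_i)$.
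\end{proof}

\begin{lemma}\label{lem-piece}
There is a constant $C_1$, depending only on $q$, with the following property. Let $0<\tau\leq1$ and $L=(\exp(K)/\tau)^{C_1}$. For every $T\subseteq S$ with $|T|\geq\tau|S|$, there is a dilated subfield $U$ with $|U|\leq L|S|$ and $|T\cap U|\geq|S|/L$.
\end{lemma}

\begin{proof}
For fixed $z$, two applications of the Cauchy-Schwarz inequality bound the number of $(x_0,x_1,x_2)\in T\times S\times S$ with $x_0-\mu_1x_1=\mu_2x_2+z$ by $|S|^{1/2}\En(T)^{1/4}\En(S)^{1/4}$. As $\En(S)\leq|S|^3$, we get $n_k(T)\leq\En(T)^{1/4}|S|^{k-3/4}$. Lemma \ref{lem-isolate} then gives $|T|\leq(\En(T)|S|)^{1/4}\exp(q^2K)$, and so
$$
\En(T)\geq\tau\exp(-4q^2K)\,|T|^3 .
$$
By Lemma \ref{lem-pfr}, there is a subgroup $V$ with $|V|\leq p|S|$ such that $T_1=T\cap V$ has at least $(\exp(K)/\tau)^{-O(1)}|S|$ elements. Apply the same argument to the reverse of $c$ and to $T_1^{-1}\subseteq S^{-1}$. This yields a subgroup $V'$ with $|V'|\leq p|S|$ such that $T_2=\{x\in T_1:1/x\in V'\}$ obeys a bound of the same form. Now apply Lemma \ref{lem-inversion} to $T_2$.
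\end{proof}

The second main result is the following.

\begin{theorem}\label{thm-main}
For every prime power $q$ there is $\varepsilon_q>0$ such that the following holds. Let $2\leq s\leq(q-1)m/2$, let $e$ be the least divisor of $m$ exceeding $a$, and put $\Delta=\min\{a,e-a\}$. Then the minimum distance of $\cR_{(q,m,\ell)}$ satisfies
$$
\varepsilon_q\,\Delta\,h\leq d\leq q^{\Delta+2}h .
$$
\end{theorem}

\begin{proof}
Note that $q^a\leq h<q^{a+1}$. The upper bound thus follows from Lemma \ref{lem-upper}.

For the lower bound, suppose that a nonzero $c\in\cR$ has support $S$ of size $Kq^a$ with $K\leq\varepsilon\Delta$. We derive a contradiction for a small $\varepsilon$ depending only on $q$; then $\varepsilon_q=\varepsilon/q$ will do. We first choose a large constant $C_2$, and then choose $\varepsilon$. Since $K\geq2$, the number $a\geq\Delta\geq2/\varepsilon$ is large.

Put $\tau=\exp(-C_2K)$ and $L=(\exp(K)/\tau)^{C_1}$. Lemma \ref{lem-piece}, applied to $S$ with $1$ in place of $\tau$, gives a dilated subfield $U_1=\theta E$ with
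\begin{equation}\label{eqn-U1}
|E|\leq K\exp(C_1K)\,q^a .
\end{equation}
Then apply the lemma repeatedly to the part of $S$ not yet covered, as long as it has at least $\tau|S|$ elements. We obtain distinct dilated subfields $U_1,\ldots,U_J$ and a remainder $S_0=S\setminus\bigcup_jU_j$ with
$$
J\leq L,\qquad |U_j|\leq L|S|,\qquad |S\cap U_j|\geq|S|/L,\qquad |S_0|<\tau|S| .
$$
Two distinct dilated subfields of size at most $L|S|$ share at most $I=(L|S|)^{1/2}$ elements. Indeed, if they share some $x\neq0$, they are $xE'$ and $xE''$ with $E'\neq E''$, and $E'\cap E''$ is a proper subfield of the larger field. Since $L=\exp(O(K))$ and $K\leq\varepsilon\Delta\leq\varepsilon a$, for small $\varepsilon$ we have
\begin{equation}\label{eqn-small}
L|S|<q^{a+\Delta},\qquad 2q^2JI\exp(q^2K)\leq q^{2a/3},\qquad |S|/L\geq q^{3a/4}.
\end{equation}

\subsubsection*{Step 1: $J\leq5q^3K$}
Let $U_j^+$ be the union of the sets $\mu U_j$ with $\mu\in\gf(q)^*$. Fix $j$, and put $T=S\cap U_j$ and $Y=S_0\cup(S\cap U_j^+)$. Consider the tuples counted by $n_k(T)$. At most $|T|\,|Y|^{k-1}$ of them have all entries in $Y$. In any other tuple, some entry $x_i$ lies in a set $U_{j'}\neq\mu_i^{-1}U_j$. Once the remaining entries are fixed, $x_i$ lies in a given coset of $\mu_i^{-1}U_j$, which leaves at most $I$ choices for each $j'$. Hence
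$$
n_k(T)\leq|T|\,|Y|^{k-1}+kJI|S|^{k-1}.
$$
Lemma \ref{lem-isolate} now gives
$$
|T|\leq|T|\big(\exp(q^{2-a}|Y|)-1\big)+JI\exp(q^2K).
$$
By \eqref{eqn-small}, the last term is at most $|T|/2$. So $|Y|\geq q^{a-2}\ln(3/2)$. If $C_2$ is large, then $|S_0|\leq q^{a-2}/10$, and therefore $|S\cap U_j^+|\geq q^{a-2}/4$.

If $U_{j'}$ is none of the sets $\mu U_j$, then $|U_j^+\cap U_{j'}^+|\leq q^2I$. Choose one $U_j$ from each class under multiplication by $\gf(q)^*$. There are at least $J/q$ classes. Each chosen $U_j^+$ contains at least $q^{a-2}/4-q^2JI\geq q^{a-2}/5$ points of $S$ lying in no other chosen one. Hence $J\leq5q^3K$.

\subsubsection*{Step 2: a separating polynomial}
By \eqref{eqn-small}, there is $x_0\in S\cap U_1$ outside $U_2,\ldots,U_J$. We construct a function $P:F\to\gf(q)$ and an integer $0\leq k\leq C_3K$, where $C_3$ depends on $q$ but not on $C_2$, such that
\begin{itemize}
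\item $\deg P\leq k(q-1)$ and $P(x_0)\neq0$;
\item $P$ vanishes on $U_2,\ldots,U_J$ and is nonzero at no more than $q^{a-k}$ points of $U_1$.
\end{itemize}
Recall that every $\gf(p)$-linear form on $F$ is the trace of a $\gf(q)$-linear form, and so has degree at most $q/p$.

\emph{Case 1: $\gf(q)\subseteq E$.} By \eqref{eqn-small}, $|E|<q^{e}$. The definition of $e$ then gives $|E|\leq q^a$. We choose $\gf(q)$-linear forms $\lambda_2,\ldots,\lambda_J$ in turn. The common kernel of $\lambda_2,\ldots,\lambda_{j-1}$ in $U_1$ has at least $q^{3a/4-J}$ elements. By Step 1 and \eqref{eqn-small}, this exceeds $pI$ for small $\varepsilon$. So the kernel contains some $z\notin U_j+\gf(p)x_0$. Choose $\lambda_j$ so that its trace is $0$ on $U_j$ and $1$ at both $x_0$ and $z$. Then $\lambda_j(x-x_0)\neq0$ for all $x\in U_j$, and the $\lambda_j$ are linearly independent on $U_1$. Take $k=J-1$ and
$$
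P(x)=\prod_{j=2}^J\big(1-\lambda_j(x-x_0)^{q-1}\big).
$$

\emph{Case 2: $E\cap\gf(q)=\gf(q_0)$ with $q_0<q$.} The logarithm is strictly concave, so
$$
\eta=\log_qq_0-\frac{q_0-1}{q-1}>0 .
$$
Put
$$
t=\left\lceil\frac{\log_q(K\exp(C_1K))+J+1}{\eta}\right\rceil,\qquad
k=J+\left\lceil\frac{t(q_0-1)}{q-1}\right\rceil .
$$
By Step 1, both are $O(K)$ with constants independent of $C_2$. In particular, for small $\varepsilon$, the dimension of $U_1$ over $\gf(q_0)$ is at least $t$. The fields $E$ and $\gf(q)$ are linearly disjoint over $\gf(q_0)$. So $t$ of the coordinate functions of a $\gf(q_0)$-basis of $U_1$ extend to $\gf(q)$-linear forms $\nu_1,\ldots,\nu_t$ on $F$. For $j\geq2$, let $\phi_j$ be a $\gf(p)$-linear form that is $0$ on $U_j$ and $1$ at $x_0$. Take
$$
P(x)=\prod_{j=2}^J\phi_j(x)\prod_{i=1}^t\big(1-\nu_i(x-x_0)^{q_0-1}\big).
$$
Its degree is at most $k(q-1)$. It is nonzero at no more than $|E|q_0^{-t}$ points of $U_1$, and this is at most $q^{a-k}$ by \eqref{eqn-U1} and the choice of $t$.

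\subsubsection*{Step 3: the contradiction}
Choose $C_2$ so large that $K\exp(-C_2K)\leq q^{-C_3K}$ for all $K\geq2$, and $\varepsilon$ so small that $k\leq a$. The word $Pc$ is nonzero, and its weight is at most $q^{a-k}+|S_0|<2q^{a-k}$. By Lemma \ref{lem-basic}, it has strength $(a-k)(q-1)+1$, and hence weight at least $2q^{a-k}$. This contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{cor-growth}
Fix $q$, and let $\ell$ range over \eqref{eqn-range}.
\begin{enumerate}
\item The ratio $d/h$ is bounded on a family of codes $\cR_{(q,m,\ell)}$ if and only if $\Delta$ is bounded on it.
\item If $m$ is prime, then $d\geq\varepsilon_q\,h\lfloor\log_qh\rfloor$ for every $\ell$.
\item Let $\eta>0$. As $m\to\infty$, we have $d\geq m^{1-\eta}h$ for all but $o(m)$ values of $\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1) is immediate. For 2), note that $a=\lfloor\log_qh\rfloor$, and that $e=m>2a$ if $a\geq1$. For 3), if $d<m^{1-\eta}h$, then $a$ lies within $m^{1-\eta}/\varepsilon_q$ of $0$ or of a divisor of $m$. There are $m^{o(1)}$ divisors, and each $a$ corresponds to at most $q-1$ values of $\ell$.
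\end{proof}

\section{Concluding remarks}

We have obtained the following for the LCD cyclic codes $\cR_{(q,m,\ell)}$.
\begin{itemize}
\item A negative answer to the open problem of \cite{LDL}, with an exact criterion for $d=2h$ when $s\geq\max\{3,2(q-1)\}$ (Theorem \ref{thm-equality}), and for all $s$ when $q\leq3$ (Corollary \ref{cor-23}).
\item A lower bound that exceeds the BCH bound by an unbounded factor, and a characterisation of the families for which the BCH bound has the right order (Theorem \ref{thm-main} and Corollary \ref{cor-growth}).
\end{itemize}

We have not classified the cases of equality for $q\geq4$ and $s<2(q-1)$. We have not computed $\varepsilon_q$, and Theorem \ref{thm-main} improves on $2h$ only when $\Delta$ is large. The order of $d$ for unbounded $\Delta$ also remains open. For prime $m$, our bounds place it between $h\log h$ and $h^2$, up to constants.

\begin{problem}
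For fixed $q$, is there $\delta>0$ such that $d\geq h^{1+\delta}$ whenever $m$ is prime?
\end{problem}

\end{document}
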